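# Bisimilarity as weak equivalence of higher dimensional transition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher constructed a left determined model structure on cubical transition systems, and a Bousfield localization in which bisimilar systems are weakly equivalent. We construct a left proper combinatorial Bousfield localization in which two systems are weakly equivalent *if and only if* they are bisimilar. This holds for all systems up to any prescribed size that satisfy the first Cattani–Sassone axiom and a mild tameness condition. Neither the size bound nor tameness can be dropped. The same construction gives a causal model structure on star-shaped systems, whose existence Gaucher left open. We also classify all model structures with Gaucher's cofibrations, and determine the smallest possible class of weak equivalences that identifies all bisimilar systems.

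## 1. Introduction

Fix a nonempty set $\Sigma$ of labels. A *system* is a cubical transition system, and $\mathbf{CTS}$ is their category. The definitions are recalled in §2. *Gaucher's cofibrations* are the maps that are injective on actions. Let $\mathcal E\subset\mathbf{CTS}$ be the full subcategory of systems satisfying the first Cattani–Sassone axiom CSA1.

Fix a set $\mathcal P$ of labelled cubes. A map is *open* if it has the right lifting property against the inclusion of the initial state of each $P\in\mathcal P$. A *cover* is an open map that is surjective on states. Systems $X,Y$ are *bisimilar*, written $X\sim Y$, if there is a span of covers $X\leftarrow A\to Y$. In a model structure, $X\simeq Y$ means that $X$ and $Y$ are weakly equivalent.

### Previous results

Gaucher [G11] constructed three left proper combinatorial model structures on $\mathbf{CTS}$ with these cofibrations.

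1. The left determined structure $\mathcal M_0$. Its weak equivalences are the maps inverted by the reflection onto $\mathcal E$.
2. Its localization at the cubification functor. The weak equivalences are the maps inverted by the reflection onto the systems with injective labelling.
3. A further localization at the open maps, in which $X\sim Y$ implies $X\simeq Y$.

The converse implication fails in the third structure. Open maps in [G11] need not be surjective, so every map $\varnothing\to X$ is open and all systems become weakly equivalent. This is why we define bisimilarity using covers. Inverting only the covers still makes every nonempty system weakly equivalent to a one-state system (Remark 3.4).

Gaucher later compared the second structure with precubical sets [G14], described its fibrant objects [G15a], and studied other cofibrations [G15b]. In the last section of [G17], he calls a model structure on star-shaped Cattani–Sassone systems *causal* if the realizations of two process terms are weakly equivalent exactly when they are bisimilar with respect to paths. He rules out the model structures in which all cell complexes of paths are cofibrant and all open maps are weak equivalences. Existence is left open.

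For Kripke models, Reggio [R] constructed a model category in which bisimilarity corresponds to the existence of a span of trivial fibrations. That relation is finer than weak equivalence. I know of no earlier model structure on transition systems in which weak equivalence itself is bisimilarity, even for finite acyclic systems.

### New results

For states $s,t$, write $s\Rightarrow t$ if every word over $\Sigma$ of length at least $2$ labels some transition from $s$ to $t$. Call a system *tame* if it has no state with $s\Rightarrow s$. Each of the following conditions implies tameness:

- the dimensions of the transitions are bounded;
- only finitely many transitions leave each state;
- there is no directed cycle;
- some label is not used.

For an infinite cardinal $\kappa$, let $\mathcal T_\kappa$ be the class of tame systems in $\mathcal E$ with at most $\kappa$ states. Let $\mathcal T_{\rm fin}$ consist of those with finitely many states.

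**Theorem 1.** *For every $\mathcal P$ and $\kappa$, there is a left proper combinatorial left Bousfield localization of $\mathcal M_0$ in which*
$$X\simeq Y\iff X\sim Y\qquad\text{for all }X,Y\in\mathcal T_\kappa .$$

The axiom CSA1 is a normalization here, since every system is already weakly equivalent in $\mathcal M_0$ to its reflection in $\mathcal E$.

**Theorem 2.** *The category of star-shaped Cattani–Sassone systems has a left proper combinatorial model structure that is causal in the sense of* [G17].

The next theorem describes all model structures with Gaucher's cofibrations. The three structures of [G11] are instances of part (a).

**Theorem 3.**

(a) *Model structures on $\mathbf{CTS}$ with Gaucher's cofibrations correspond bijectively to full replete reflective subcategories $\mathcal R\subset\mathbf{CTS}$ contained in $\mathcal E$. If $L$ is the reflector, the weak equivalences are the maps inverted by $L$, and the homotopy category is equivalent to $\mathcal R$. A system $X$ is fibrant if and only if $X\to LX$ is bijective on states, surjective on actions, and reflects transitions.*

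(b) *Let $\approx$ be an equivalence relation on $\mathcal T_{\rm fin}$ for which $\varnothing$ is equivalent only to itself. Then $\approx$ is the restriction of $\simeq$ for some such model structure if and only if it contains isomorphism and $X\approx Y$ implies $X\sqcup Z\approx Y\sqcup Z$. The model structure can then be chosen combinatorial.*

Finally, Theorem 1 is sharp. Call a model structure *exact* on a class of systems if $\simeq$ and $\sim$ agree on that class. Write $X\preceq Y$, and say that $Y$ *simulates* $X$, if there is a span $X\leftarrow A\to Y$ whose left leg is a cover.

**Theorem 4.** *Suppose $\mathcal P$ contains a cube of positive dimension.*

(a) *No model structure on $\mathbf{CTS}$, with any cofibrations, is exact on all tame systems in $\mathcal E$.*

(b) *No model structure with Gaucher's cofibrations is exact on all systems in $\mathcal E$ with finitely many states.*

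(c) *If a model structure is exact on $\mathcal T_{\rm fin}$, then some cover between members of $\mathcal T_{\rm fin}$ is not a weak equivalence.*

(d) *Among the model structures on $\mathbf{CTS}$ in which $X\sim Y$ always implies $X\simeq Y$, there is one with the smallest class of weak equivalences. This class consists of the maps $X\to Y$ with $Y\preceq X$.*

### Method and credit

By Theorem 4(c), Theorem 1 cannot be proved by inverting covers. Instead we embed each bisimilar pair in a large rigid system and invert the two embeddings. The main work is to show that this creates no unwanted equivalences. The resulting localization depends on choices, and, as Theorem 3(b) shows, the method is not specific to bisimilarity.

Freely adjoining isomorphisms goes back to Jónsson–Tarski [JT] and Bergman [Be]. Our comparison of two presentations is in the spirit of Higman's treatment of bases [H]. Coding structure by rigid graphs is a technique of the Prague school [PT].

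Theorem 3(a) adapts Salch's classification for discrete model structures [S]. Theorem 4(c) is a variant of Gaucher's obstruction in [G17]. The counting argument in Lemma 7.1 is Freyd's argument that small complete categories are preorders. The construction for Theorem 4(d) adapts the core model structure of Droz and Zakharevich [DZ].

## 2. Preliminaries

A system $X$ has a set $\operatorname{St}X$ of states, a set $\operatorname{Act}X$ of actions, a labelling $\mu:\operatorname{Act}X\to\Sigma$, and a set of transitions $(s,\mathbf u,t)$. Here $s,t$ are states, and bold letters denote nonempty words of actions. An *$n$-transition* is one whose word has length $n$. The axioms are as follows [G11, Proposition 6.7].

- Permuting the word of a transition gives a transition.
- If $(s,\mathbf{uvw},t)$, $(s,\mathbf u,r)$, $(r,\mathbf{vw},t)$, $(s,\mathbf{uv},r')$ and $(r',\mathbf w,t)$ are transitions, so is $(r,\mathbf v,r')$.
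- If $(s,\mathbf{uv},t)$ is a transition, there is a state $r$ such that $(s,\mathbf u,r)$ and $(r,\mathbf v,t)$ are transitions.
- Every action occurs in a $1$-transition.

Maps act on states and actions, and preserve labels and transitions. In particular they preserve $\Rightarrow$. The axiom CSA1 says that if $(s,u,t)$ and $(s,v,t)$ are $1$-transitions with $\mu(u)=\mu(v)$, then $u=v$.

The cube $C_n[x_1,\dots,x_n]$ has the subsets of $\{1,\dots,n\}$ as states, and actions $1,\dots,n$ labelled $x_1,\dots,x_n$. Its transitions go from $A$ to $B\supsetneq A$, with any ordering of $B\setminus A$ as word. Its initial state, the empty subset, is written $0$.

The category $\mathbf{CTS}$ is locally presentable, $\operatorname{St}$ preserves colimits, and $\mathcal E$ is a small-orthogonality class [G11, 3.9, 3.15, 7.2]. For a set $\mathcal G$ of maps, $\mathcal G^\perp$ denotes the class of objects $Z$ such that $\operatorname{Hom}(g,Z)$ is bijective for all $g\in\mathcal G$. In a locally presentable category, $\mathcal G^\perp$ is reflective and locally presentable [AR, Chapter 1.C].

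We use three elementary facts.

**(F1)** *A map into a system in $\mathcal E$ is determined by its effect on states.* Indeed, every action occurs in a $1$-transition, and CSA1 determines its image.

**(F2)** *A union of systems with pairwise disjoint sets of actions is a system, however their sets of states overlap.* Each instance of an axiom involves only one member of the union. We call these members *pieces*.

**(F3)** *Every system is the coproduct of its components.* Components are given by the equivalence relation on $\operatorname{St}X\sqcup\operatorname{Act}X$ generated by occurring in a common transition. Each component contains a state. The summands of $X$ are the unions of components.

Call a relation $R\subset\operatorname{St}X\times\operatorname{St}Y$ a *bisimulation* if it satisfies the following condition and its mirror image. For $(x,y)\in R$, $P\in\mathcal P$ and $c:P\to X$ with $c(0)=x$, there is $d:P\to Y$ with $d(0)=y$ and $(c(s),d(s))\in R$ for every state $s$ of $P$.

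Bisimulations include the identity relations and are closed under converse, composition and union. So being related by some bisimulation is an equivalence relation on states of systems. We call such states *bisimilar*.

**Lemma 2.1.** *We have $X\sim Y$ if and only if every state of each system is bisimilar to a state of the other.*

*Proof.* A span of covers $f,g$ gives the bisimulation $\{(f(s),g(s))\}$, which projects onto both sets of states.

Conversely, let $R$ be the union of all bisimulations between $X$ and $Y$. Start with the discrete system on $R$. For each pair $c:P\to X$, $d:P\to Y$ with $P\in\mathcal P$ and all $(c(s),d(s))\in R$, glue in a copy of $P$ along $s\mapsto(c(s),d(s))$. The colimit has set of states $R$ and maps to $X$ and $Y$. These maps are open because $R$ is a bisimulation, and they are surjective on states by hypothesis. ∎

## 3. All model structures with Gaucher's cofibrations

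Call $p:X\to Y$ an *inflation* if it is bijective on states, surjective on actions, and reflects transitions. The last condition means that a tuple of $X$ is a transition whenever its image is. Every surjection $\pi:B\to\operatorname{Act}Y$ determines an inflation $\pi^*Y\to Y$ with $\operatorname{Act}\pi^*Y=B$.

**Lemma 3.1.** *Inflations have the right lifting property against cofibrations. Every map is a cofibration followed by an inflation. If $p$ is an inflation and $Z\in\mathcal E$, then $\operatorname{Hom}(p,Z)$ is bijective.*

*Proof.* In a lifting problem the lift on states is forced. On actions we lift an injection against a surjection. The result preserves transitions because an inflation reflects them.

A map $f:X\to Y$ factors through $\pi^*Y$, where $\pi=(f,\mathrm{id}):\operatorname{Act}X\sqcup\operatorname{Act}Y\to\operatorname{Act}Y$.

An inflation $p$ has a section $s$, and $sp$ is the identity on states. By (F1), $\operatorname{Hom}(s,Z)$ is inverse to $\operatorname{Hom}(p,Z)$. ∎

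**Lemma 3.2.** *In any model structure with Gaucher's cofibrations, every fibrant system $Y$ admits an inflation onto a fibrant system in $\mathcal E$.*

*Proof.* Inflations are trivial fibrations, so their sections are trivial cofibrations.

Suppose $(s,u,t)$ and $(s,v,t)$ are $1$-transitions of $Y$ with the same label $x$. Let $Y^+\to Y$ be the inflation that adds a duplicate $u'$ of $u$. Let $Y^-\subset Y^+$ consist of $Y$, the action $u'$, and the single extra transition $(s,u',t)$.

The map $Y\to Y^+$ is a section of an inflation. The map $Y\to Y^-$ is a pushout of a section of the inflation that duplicates the action of $C_1[x]$. Both maps are therefore trivial cofibrations. By two-out-of-three, the cofibration $Y^-\to Y^+$ is trivial too.

Since $Y$ is fibrant, the retraction $Y^-\to Y$ sending $u'$ to $v$ extends to $Y^+$. Hence replacing any occurrence of $u$ by $v$ in a transition of $Y$ gives a transition.

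Let $\equiv$ be the equivalence relation on actions generated by all such pairs $u,v$. Whether a tuple is a transition depends only on the $\equiv$-classes of its actions. So $Y/{\equiv}$ is a system and $Y\to Y/{\equiv}$ is an inflation. The quotient satisfies CSA1 by the definition of $\equiv$. It is fibrant because it is a retract of $Y$. ∎

*Proof of Theorem 3(a).* Given a model structure with these cofibrations, let $\mathcal R$ consist of its fibrant objects in $\mathcal E$. By Lemma 3.2, each $X$ has a weak equivalence $X\to LX$ with $LX\in\mathcal R$.

Every $X$ is cofibrant. It has the cylinder $X\sqcup X\to\pi^*X\to X$, where $\pi$ is the fold map of $\operatorname{Act}X$. Homotopic maps into a fibrant object therefore agree on states. By (F1),
$$\operatorname{Hom}(X,Z)=\operatorname{Ho}(X,Z)\qquad(Z\in\mathcal R).$$
It follows that $X\to LX$ is a reflection and that $\mathcal R\to\operatorname{Ho}$ is an equivalence. It also follows that $f$ is a weak equivalence exactly when $Lf$ is invertible. Thus $\mathcal R$ determines the model structure.

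If $X$ is fibrant, the inflation of Lemma 3.2 is its reflection. Conversely, if $X\to LX$ is an inflation, it is a fibration, so $X$ is fibrant.

Now let $\mathcal R\subset\mathcal E$ be any full replete reflective subcategory of $\mathbf{CTS}$. Let $W$ be the class of maps inverted by its reflector. It is closed under retracts, satisfies two-out-of-three, and contains the inflations by Lemma 3.1. Define fibrations by the right lifting property against cofibrations in $W$.

Lemma 3.1 gives one factorization. For the other we use the theorem of Cassidy–Hébert–Kelly [CHK]: for a reflective subcategory of a complete well-powered category, every map factors as $mw$, where $w\in W$ and $m$ has the right lifting property against $W$. Write $w=pi$ with $i$ a cofibration and $p$ an inflation. Then $i\in W$ and $mp$ is a fibration.

If $f$ is a fibration in $W$, write $f=pi$ in the same way. Then $i\in W$, so $f$ is a retract of $p$ and lifts against all cofibrations. We have obtained a model structure. Its associated subcategory is $\mathcal R$, because a replete reflective subcategory consists of the objects orthogonal to the maps inverted by its reflector. ∎

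**Corollary 3.3.** *For a set $\mathcal G$ of maps, the left Bousfield localization $L_{\mathcal G}\mathcal M_0$ is left proper and combinatorial, and corresponds to $\mathcal R=\mathcal E\cap\mathcal G^\perp$. In it, $X\simeq Y$ if and only if $LX\cong LY$.*

*Proof.* The localization of a left proper combinatorial model category at a set of maps exists and is left proper and combinatorial [Ba, Theorem 4.7]. It has the fewest weak equivalences among the model structures with these cofibrations that invert $\mathcal G$ and the weak equivalences of $\mathcal M_0$. By Theorem 3(a), these structures correspond to the reflective subcategories contained in $\mathcal E\cap\mathcal G^\perp$. That class is itself reflective, being a small-orthogonality class. ∎

**Remark 3.4.** The map from two isolated states to one is a cover. If it is a weak equivalence, every object of $\mathcal R$ has at most one state. Identifying all the states of a nonempty system is then a weak equivalence.

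## 4. Freely adjoining weak equivalences

The following proposition is the core of the paper. It says that prescribed pairs can be made weakly equivalent so that every resulting equivalence in $\mathcal T_\kappa$ comes from a well-founded exchange of summands.

**Proposition 4.1.** *Let $(A_i^0,A_i^1)_{i\in I}$ be a set-indexed family of pairs of nonempty members of $\mathcal T_\kappa$. There is a set $\mathcal G$ of cofibrations such that the following hold in $L_{\mathcal G}\mathcal M_0$.*

1. *$A_i^0\simeq A_i^1$ for every $i$.*
2. *Let $X,Y\in\mathcal T_\kappa$ with $X\simeq Y$. Then there are a set $D$, ordinal-valued functions $\sigma,\tau$ on $D$, and a system with two decompositions*
$$N=X\sqcup\coprod_{c\in D}H_c=Y\sqcup\coprod_{c\in D}H'_c. \tag{1}$$
*Each $(H_c,H'_c)$ is one of the given pairs, up to isomorphism and order, and*
$$H'_c\subset X\sqcup\coprod_{\sigma(d)<\sigma(c)}H_d,\qquad H_c\subset Y\sqcup\coprod_{\tau(d)<\tau(c)}H'_d. \tag{2}$$

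### The localizing maps

Let $m$ be a finite multiset of labels with $|m|\ge2$. The *box* $B(m)$ has the submultisets of $m$ as states, and one action for each label occurring in $m$. Its transitions are the tuples $(p,x_1\cdots x_n,q)$ with $q=p+x_1+\dots+x_n$. The axioms and CSA1 are immediate. States other than $0$ and $m$ are called *inner*.

A *link* from a state $s$ to a different state $t$ consists of one copy of each box $B(m)$, with $0$ identified with $s$ and $m$ with $t$. Each copy has its own actions and inner states. A link forces $s\Rightarrow t$, but contains no $1$-transition from $s$ to $t$.

Fix $a\in\Sigma$. An *edge* is a $1$-transition labelled $a$ whose action is used nowhere else.

Choose a set $V\supset I$ with $|V|>\kappa$. By the theorem of Vopěnka, Pultr and Hedrlín [VPH], there is a binary relation $\rho$ on $V$ such that the identity is the only map $V\to V$ preserving $\rho$. This relation is irreflexive, since otherwise a constant map would preserve it.

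For $i\in I$, choose an injection $x\mapsto v_x$ from the states of $A_i^0\sqcup A_i^1$ into $V$. Define $\Gamma_i$ by adding to $A_i^0\sqcup A_i^1$ the following *scaffold*:

- a *core state* $v$ for every $v\in V$, and a *port* $p_x$ for every state $x$ of $A_i^0\sqcup A_i^1$;
- a link from each core state to every other core state and to every port;
- an edge $v\to w$ for every $(v,w)\in\rho$, and one loop edge $i\to i$;
- edges $v_x\to p_x$ and $p_x\to x$ for every $x$.

This is a system by (F2). Its *scaffold states* are the core states, the ports and the inner states. Let $\mathcal G$ be the set of inclusions
$$j_i^\varepsilon:A_i^\varepsilon\to\Gamma_i\qquad(i\in I,\ \varepsilon\in\{0,1\}).$$
Assertion 1 of Proposition 4.1 is now clear.

### Extensions

To *attach a cell* $c$ of type $i$ to a system $Z$ along $f:A_i^\varepsilon\to Z$, add new copies of $A_i^{1-\varepsilon}$ and of the scaffold. For $x\in\operatorname{St}A_i^\varepsilon$, the edge leaving $p_x$ now ends at $f(x)$. The result is a system by (F2), and it has the universal property of the pushout of $j_i^\varepsilon$ along $f$.

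Let $\chi_c$ be the resulting map out of $\Gamma_i$. We call $\chi_cj_i^\varepsilon=f$ the *tail* of $c$, and $\chi_cj_i^{1-\varepsilon}$ its *head*.

An *extension* of $X\in\mathcal T_\kappa$ is obtained by attaching cells transfinitely, taking unions at limit stages. Its *blocks* are $X$ and the images of the heads. They are pairwise disjoint members of $\mathcal T_\kappa$. Every state is either a block state or a scaffold state of exactly one cell. The extension is a system by (F2), its pieces being the blocks, boxes and edges.

**Lemma 4.2.** *Let $Z$ be an extension of $X$.*

(a) *The transitions leaving a block state belong to its block. Those leaving a scaffold state belong to the scaffold of its cell.*

(b) *$Z$ satisfies CSA1.*

(c) *If $s\Rightarrow t$, then $s\ne t$. Moreover, either $s,t$ lie in one block, or $s$ is a core state and $t$ is a core state or port of the same cell.*

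*Proof.* Attaching a cell creates no transition leaving an old state. This proves (a). In particular, exactly one transition leaves a port. Only finitely many leave an inner state, and they lie in its box.

For (b), it remains to consider $1$-transitions leaving a core state. Those ending at a given inner state lie in one box, which has one action per label. Those ending at a given core state or port are edges, and there is at most one.

For (c), the case of a block state $s$ follows from (a) and tameness. The relation $s\Rightarrow t$ requires infinitely many transitions from $s$ to $t$. So $s$ is neither a port nor an inner state. If $s$ is a core state, only finitely many transitions lead from $s$ to itself or to a given inner state. ∎

**Lemma 4.3 (rigidity).** *Let $Z$ be an extension of $X$. Every map $g:\Gamma_i\to Z$ equals $\chi_c$ for a unique cell $c$, and this cell has type $i$.*

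*Proof.* For distinct $v,w\in V$ we have $g(v)\Rightarrow g(w)$ and $g(w)\Rightarrow g(v)$. By Lemma 4.2(c), $g$ is injective on $V$, and $g(V)$ lies in one block or in the core of one cell. The first case is impossible because $|V|>\kappa$. Let $c$ be the cell and $k$ its type. Identify its core with $V$.

*Core states.* The $1$-transitions between core states of $c$ are the $\rho$-edges and the loop at $k$. Since $g$ is injective on $V$ and $\rho$ is irreflexive, $g|_V$ preserves $\rho$. So $g|_V$ is the identity. The loop at $i$ then forces $k=i$.

*Ports.* We have $v\Rightarrow g(p_x)$ for every $v\in V$. By Lemma 4.2(c), $g(p_x)$ is a port of $c$. It receives a $1$-transition from $v_x$, so it equals $\chi_c(p_x)$.

*States of $A_i^0\sqcup A_i^1$.* The only transition leaving $\chi_c(p_x)$ ends at $\chi_c(x)$. Hence $g(x)=\chi_c(x)$.

*Inner states.* Consider the box $B(m)$ in the link from $v$ to $t$. The transitions of $Z$ from $g(v)$ to $g(t)$ with label multiset $m$ all lie in the corresponding box of $c$. Therefore $g$ agrees with $\chi_c$ on the actions of $B(m)$. Each inner state is the target of a transition from $v$ using these actions. In a box, the source and word of a transition determine its target. So $g$ agrees with $\chi_c$ on inner states.

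By (F1) and Lemma 4.2(b), $g=\chi_c$. Distinct cells have disjoint cores, so $c$ is unique. ∎

### Computing the reflection

A *problem* in $Z$ is a triple $(i,\varepsilon,f)$ with $f:A_i^\varepsilon\to Z$. A cell $c$ *solves* it if $c$ has type $i$ and $\chi_cj_i^\varepsilon=f$. Each cell solves exactly two problems, given by its tail and its head.

Put $Z_0=X$. Obtain $Z_{\alpha+1}$ by attaching one cell along each problem in $Z_\alpha$ that no cell of $Z_\alpha$ solves. These new cells have *stage* $\alpha$. Take unions at limit ordinals, and put $Z=Z_{\kappa^+}$.

**Lemma 4.4.** *The inclusion $X\to Z$ is the reflection of $X$ into $\mathcal E\cap\mathcal G^\perp$.*

*Proof.* By the pushout property and induction, every map from $X$ to an object of $\mathcal G^\perp$ extends uniquely to $Z$. Also $Z\in\mathcal E$. By Lemma 4.3, it remains to show that each problem in $Z$ is solved by exactly one cell.

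Let $f:A_i^\varepsilon\to Z$. Its domain has at most $\kappa$ states, so their images lie in some $Z_\alpha$ with $\alpha<\kappa^+$. Later cells add no transitions between these states, and every action of the domain occurs in a transition. Thus $f$ factors through $Z_\alpha$, and the problem is solved in $Z_{\alpha+1}$.

Suppose distinct cells $c,c'$, of stages $\alpha\le\alpha'$, solve the same problem. The image of the head of $c'$ contains a state created by $c'$, because the given systems are nonempty. Neither the head nor the tail of $c$ has that state in its image. So the problem is the tail problem of $c'$.

If $\alpha<\alpha'$, this problem was already solved in $Z_{\alpha'}$, so $c'$ would not have been attached. If $\alpha=\alpha'$, then by symmetry it is also the tail problem of $c$, although only one cell was attached along it. Both cases are impossible. ∎

### Proof of Proposition 4.1(2)

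Suppose $X\simeq Y$. By Corollary 3.3 and Lemma 4.4, we may regard a single system $Z$ as both the extension constructed from $X$ and the extension constructed from $Y$.

By Lemma 4.3, the cells of either presentation correspond bijectively to the pairs $(i,g)$ with $g:\Gamma_i\to Z$. So the two presentations have the same cells and the same scaffold states. They can differ in the stages of the cells, and in which end of a cell is its head.

For a cell $c$, let $\sigma(c)$ and $H_c$ be its stage and the image of its head in the presentation from $X$. Define $\tau(c)$ and $H'_c$ in the same way from $Y$.

Let $Z^\circ$ consist of the non-scaffold states, the transitions between them, and the actions of those transitions. By Lemma 4.2(a),
$$Z^\circ=X\sqcup\coprod_cH_c=Y\sqcup\coprod_cH'_c .$$
Let $D$ be the set of cells whose heads in the two presentations are at opposite ends. For $c\notin D$ we have $H_c=H'_c$ as summands of $Z^\circ$. Removing these common summands gives (1).

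For $c\in D$ of type $i$, the systems $H_c,H'_c$ are copies of $A_i^0,A_i^1$ in some order. Moreover $H'_c$ is the image of the tail of $c$ in the presentation from $X$. Its states therefore lie in $Z_{\sigma(c)}$. Each component of $H'_c$ is a component of $N$, so it lies in $X$ or in some $H_d$ with $d\in D$. In the second case $\sigma(d)<\sigma(c)$. This proves the first inclusion in (2), and the second is symmetric. ∎

## 5. Proofs of Theorems 1 and 3(b)

By CSA1, a member of $\mathcal T_\kappa$ has at most $\kappa\cdot|\Sigma|$ actions. So $\mathcal T_\kappa$ has only a set of isomorphism classes.

**Proposition 5.1.** *Assign a nonempty set $\beta(C)$ to each isomorphism class of connected systems $C\in\mathcal T_\kappa$. For $X\in\mathcal T_\kappa$, let $\beta(X)$ be the union of the sets $\beta(C)$ over its components. There is a set $\mathcal G$ such that, in $L_{\mathcal G}\mathcal M_0$,*
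$$X\simeq Y\iff\beta(X)=\beta(Y)\qquad(X,Y\in\mathcal T_\kappa).$$

*Proof.* Apply Proposition 4.1 to representatives of all pairs of nonempty members of $\mathcal T_\kappa$ with equal $\beta$. Only the empty system has empty $\beta$. So $\beta(X)=\beta(Y)$ implies $X\simeq Y$.

Conversely, suppose $X\simeq Y$, and take the decompositions (1). By (2) and induction on $\sigma(c)$,
$$\beta(H_c)=\beta(H'_c)\subset\beta(X)\cup\bigcup_{\sigma(d)<\sigma(c)}\beta(H_d)=\beta(X).$$
Every component of $Y$ lies in $X$ or in some $H_c$. Hence $\beta(Y)\subset\beta(X)$. The reverse inclusion follows in the same way using $\tau$. ∎

*Proof of Theorem 1.* Let $\beta(C)$ be the set of bisimilarity classes of states of $C$, the classes being taken within a set of representatives of $\mathcal T_\kappa$. Cubes are connected, so the graph of the inclusion of a component is a bisimulation. Therefore $\beta(X)$ is the set of bisimilarity classes of states of $X$. By Lemma 2.1, $\beta(X)=\beta(Y)$ if and only if $X\sim Y$. Now apply Proposition 5.1 and Corollary 3.3. ∎

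*Proof of Theorem 3(b).* The conditions are necessary because the reflector $\mathbf{CTS}\to\mathcal R$ preserves coproducts.

Conversely, apply Proposition 4.1 with $\kappa=\aleph_0$ to representatives of all nonempty pairs related by $\approx$. Then $X\approx Y$ implies $X\simeq Y$. Suppose $X\simeq Y$ with $X,Y\in\mathcal T_{\rm fin}$, and take the decompositions (1).

We first show that $D$ is finite. Write $d\lhd c$ if $H_d$ and $H'_c$ share a component. By (2), this implies
$$\sigma(d)<\sigma(c)\quad\text{and}\quad\tau(c)<\tau(d).$$
Each $c$ has finitely many $\lhd$-predecessors, since $H'_c$ has finitely many components and the $H_d$ are disjoint. By induction on $\sigma$, each $c$ has finitely many iterated predecessors.

Let $D_0$ be the finite set of $d$ for which $H_d$ shares a component with $Y$. If $d\notin D_0$, the nonempty system $H_d$ shares a component with some $H'_c$, so $d\lhd c$. Since $\tau$ decreases along $\lhd$, repeating this step reaches $D_0$. Thus $D$ consists of $D_0$ and its iterated predecessors, and is finite.

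List $D$ as $c_1,\dots,c_n$ with $\sigma$ nondecreasing. Let $X_k$ be obtained from $X\sqcup\coprod_{l\le k}H_{c_l}$ by removing the summands $H'_{c_l}$ for $l\le k$. By (2) and the disjointness of the $H'_c$, the system $H'_{c_k}$ is a summand of $X_{k-1}$. Replacing it by $H_{c_k}$ gives $X_k$. Hence $X=X_0\approx X_1\approx\dots\approx X_n=Y$. ∎

## 6. A causal model structure

We now use the setting of [G17], where $\Sigma$ is infinite. A *Cattani–Sassone system* is a system satisfying CSA1 in which the intermediate state $r$ in the third axiom of §2 is unique. A pointed system $(X,*)$ is *star-shaped* if every state is reachable from $*$ by $1$-transitions. The star-shaped Cattani–Sassone systems and the pointed maps form a locally presentable category $\mathbf{CSTS}_\bullet$ [G17].

In [G17], two such systems are bisimilar if they are joined by a span of maps that lift extensions of paths from the base state. As in [JNW], this is ordinary strong bisimilarity of the base states. Indeed, every state is the end of a path, so the maps in question are those that lift $1$-transitions with a prescribed source. A span therefore gives a strong bisimulation. Conversely, let $R\ni(*,*)$ be a strong bisimulation. Take $R$ as set of states. Add one $1$-transition, with its own action, for each pair of equally labelled $1$-transitions with related sources and related targets. The reachable part gives the required span.

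Call $(X,*)$ *rooted* if no transition ends at $*$.

**Theorem 6.1.** *For every infinite $\kappa$, there is a left proper combinatorial model structure on $\mathbf{CSTS}_\bullet$ with the following property. Two tame rooted systems with at most $\kappa$ states are weakly equivalent if and only if their base states are strongly bisimilar.*

This implies Theorem 2. In the semantics of process terms used there [G10, G17], recursion is unfolded and the realizations have no directed cycles. They are therefore tame and rooted. The terms form a set, so one $\kappa$ bounds all their realizations.

*Proof.* For any set $\mathcal G$ of maps of $\mathbf{CSTS}_\bullet$, the subcategory $\mathcal G^\perp$ is reflective and locally presentable. Let $L$ be its reflector. By [S, BG], such a subcategory determines a combinatorial model structure in which all maps are cofibrations and the weak equivalences are the maps inverted by $L$. It is left proper because all objects are cofibrant. In it, $X\simeq Y$ exactly when $LX\cong LY$.

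We repeat §4 for tame rooted systems with the following changes.

- Disjoint unions become wedges at $*$, and the empty system becomes $\{*\}$.
- Components become *branches*. These are defined as in (F3) on $(\operatorname{St}X\setminus\{*\})\sqcup\operatorname{Act}X$, with $*$ then added to each class. A rooted system is the wedge of its branches. Each branch is rooted, star-shaped and different from $\{*\}$.
- The system $\Gamma_i$ is built on $A_i^0\vee A_i^1$, with ports only for the states $x\ne *$. Its scaffold has one extra *entry edge*, from $*$ to a fixed core state.

We check each step.

*Extensions are rooted objects of $\mathbf{CSTS}_\bullet$.* Every non-base state of a star-shaped system is the target of a transition. A pointed map into a rooted system therefore sends non-base states to non-base states. So attaching a cell creates no transition ending at $*$.

The new block is reachable from $*$. The new scaffold is reachable through the entry edge and the links. Intermediate states are unique in each piece, and hence in the union.

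Lemma 4.2(a) and (c) hold, with the same proofs, for sources other than $*$. So does the verification of CSA1. The transitions from $*$ to a given state lie in a single block or a single entry edge, so CSA1 holds at $*$ as well. In particular $\Gamma_i$, which is a one-cell extension of $A_i^0$, belongs to $\mathbf{CSTS}_\bullet$. Cell attachments are pushouts in this category, since it is full in the category of pointed systems.

*Rigidity.* A pointed map from $\Gamma_i$ to an extension fixes $*$ and sends all other states to non-base states. The proof of Lemma 4.3 only examines transitions leaving images of scaffold states, so it applies unchanged.

*Reflection.* Attaching a cell still adds no transition between old states, and the image of each head still contains a new state. So the proof of Lemma 4.4 applies.

*Comparison.* Entry edges end at scaffold states, so $Z^\circ$ is the wedge of the blocks. Each branch has a non-base state, which determines the block containing it. The proofs of Propositions 4.1(2) and 5.1 now apply with branches in place of components.

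For a branch $C$, put
$$\beta(C)=\{(\mu(u),[t]):(*,u,t)\text{ is a 1-transition of }C\},$$
where $[t]$ is the strong bisimilarity class of $t$. This set is nonempty.

If $C$ is a branch of a rooted system $X$, no path from a non-base state of $C$ leaves $C$. So $[t]$ is the same whether computed in $C$ or in $X$. Consequently $\beta(X)=\beta(Y)$ says that each initial step of either system is matched by an equally labelled initial step of the other, with a strongly bisimilar target. This is strong bisimilarity of the base states. The pointed version of Proposition 5.1 finishes the proof. ∎

## 7. Sharpness

Write $n\cdot X$ for the coproduct of $n\ge1$ copies of $X$. The fold map $n\cdot X\to X$ is a cover, so $n\cdot X\sim X$. Let $\gamma$ be the functor from $\mathbf{CTS}$ to the homotopy category of an arbitrary model structure.

**Lemma 7.1.** *Suppose that the fold map $X\sqcup X\to X$ is a weak equivalence, or that $n\cdot X\simeq X$ for some cardinal $n>|\operatorname{Ho}(X,X)|$. Then $\gamma f=\gamma g$ for all parallel maps $f,g:X\to Z$. In particular, every retract of $X$ is weakly equivalent to $X$.*

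*Proof.* Two coprojections into a coproduct of copies of $X$, with different indices, have the same image under $\gamma$. In the first case both are inverse to the fold map. In the second case this follows by counting.

Compose them with the map that is $f$ on the first of these two summands and $g$ on all the others. This gives $\gamma f=\gamma g$. For the last assertion, take $f=\mathrm{id}$ and let $g$ be the idempotent defining the retract. ∎

### Proof of Theorem 4(a)–(c)

Fix $P\in\mathcal P$ of dimension $d\ge1$. A *$P$-step* in a system is a map from $P$, regarded as going from the image of the initial state to the image of the final state. Call a state *live* if a $P$-step starts there. Call it *mixed* if it has both a $P$-step to a live state and a $P$-step to a non-live state. Both properties are invariant under bisimilarity of states.

Take three copies $P_1,P_2,P_3$ of $P$ with disjoint actions. Let $Y$ be obtained by gluing the final state of $P_1$ to the initial state of $P_2$. Let $X$ be obtained from $Y$ by gluing the initial state of $P_3$ to that of $P_1$. Both systems lie in $\mathcal T_{\rm fin}$. Folding $P_3$ onto $P_1$ makes $Y$ a retract of $X$.

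The only $d$-transitions in these systems go from the initial to the final state of one of the copies. So $X$ has a mixed state and $Y$ has none. Thus $X\not\sim Y$.

For (a), all the systems $n\cdot X$ are tame and lie in $\mathcal E$. Exactness would give $n\cdot X\simeq X$ for every $n\ge1$. Lemma 7.1 would then give $X\simeq Y$, a contradiction.

For (c), the same lemma shows that the cover $X\sqcup X\to X$ cannot be a weak equivalence.

For (b), suppose such a model structure exists. Let $\mathcal R$ and $L$ be given by Theorem 3(a), with unit $\eta$. Let $K$ have states $0,1$, set of actions $\Sigma$, and all tuples as transitions. For any system $Z$, every function $\operatorname{St}Z\to\{0,1\}$ underlies a unique map $Z\to K$.

Form $E$ by gluing the initial state of a copy of $P$ to $0\in K$. Let $q:E\to E'$ identify $0$ and $1$. Both systems lie in $\mathcal E$ and have finitely many states. The state $1$ of $E$ is live and not mixed, while the only live state of $E'$ is mixed. So $E\not\sim E'$.

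If $\eta_E(0)=\eta_E(1)$, every map from $E$ to an object of $\mathcal R$ factors uniquely through $q$. Then $q$ is a weak equivalence, contradicting exactness. Hence $\eta_E(0)\ne\eta_E(1)$.

It follows that $\eta_X$ is surjective on states. Indeed, suppose a state $s$ of $LX$ lies outside its image. The constant function $0$ and the indicator function of $s$ give two distinct composites $LX\to K\to LE$. They agree after $\eta_X$, contradicting the universal property.

So $LX$ has finitely many states. By (F1), $\operatorname{Ho}(X,X)=\operatorname{Hom}(LX,LX)$ is finite. Exactness gives $n\cdot X\simeq X$ for every finite $n\ge1$. Lemma 7.1 again yields the contradiction $X\simeq Y$. ∎

### Proof of Theorem 4(d)

Covers are the maps with the right lifting property against $\varnothing\to C_0$ and the inclusions $\{0\}\to P$ for $P\in\mathcal P$. The small object argument gives a functor $U$ and natural covers $UX\to X$ such that maps out of $UX$ lift along all covers. Hence
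$$X\preceq Y\iff\text{there is a map }UX\to Y\iff\text{there is a map }UX\to UY.$$
So $\preceq$ is a preorder, and a map $X\to Y$ gives $X\preceq Y$. Let $W$ be the class of maps $X\to Y$ with $Y\preceq X$. It satisfies two-out-of-three, is closed under retracts, and contains the covers.

*Minimality.* Consider a model structure in which $\sim$ implies $\simeq$. By Lemma 7.1, $\gamma$ identifies all parallel maps. Morphisms between cofibrant-fibrant objects in the homotopy category are represented by maps, so that category is a preorder.

Let $f:X\to Y$ lie in $W$. There is a map $UY\to X$, and $UY\sim Y$, so there is a morphism $\gamma Y\to\gamma X$. Thus $\gamma f$ is invertible, and $f$ is a weak equivalence.

*Existence.* Let $\mathcal Q$ be the class of systems $C$ that admit a map $C\to UC$. It contains every $UX$, and every system with maps both to and from a member of $\mathcal Q$. For $C\in\mathcal Q$, the relation $C\preceq X$ is equivalent to the existence of a map $C\to UX$, and also to the existence of a map $C\to X$.

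Call $p:E\to B$ a *fibration* if every map $C\to B$ with $C\in\mathcal Q$ and $C\preceq E$ lifts along $p$. Fibrations are closed under retracts.

The map $p$ is a fibration in $W$ exactly when all maps $C\to B$ with $C\in\mathcal Q$ lift. In one direction, use $C\preceq B\preceq E$. In the other, lift $UB\to B$. Define the *cofibrations* by the left lifting property against the fibrations in $W$.

For $f:X\to Y$, consider the two factorizations
$$X\to X\sqcup(Y\times UY)\to Y,\qquad X\to X\sqcup(Y\times UX)\to Y .$$
The products have maps to and from $UY$ and $UX$ respectively, so they belong to $\mathcal Q$.

In the first factorization, the left map is therefore a cofibration. Every map $C\to Y$ with $C\in\mathcal Q$ lifts to $Y\times UY$, so the right map is a fibration in $W$.

In the second factorization, the left map has a retraction, so it lies in $W$. It lifts against every fibration $E\to B$, because in a lifting square $Y\times UX\preceq X\preceq E$. The right map is a fibration. Indeed, if $C\in\mathcal Q$ is simulated by the middle object, then $C\preceq X$, so every map $C\to Y$ lifts to $Y\times UX$.

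Finally, let $f$ be a cofibration in $W$. The right map of its second factorization is a fibration in $W$, by two-out-of-three. So $f$ is a retract of the left map, and lifts against all fibrations.

All the model category axioms hold. Since $W$ contains the covers, bisimilar systems are weakly equivalent in this structure. ∎
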